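\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}
\title[Ramsey properties of randomly perturbed dense graphs]
{Ramsey properties of randomly perturbed dense graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Powierski and, independently, Das and Treglown studied how many random edges
must be added to a dense graph to force a monochromatic $K_r$ in every
2-colouring of its edges. We give a short proof of the optimal upper bound for
all $r\geq5$. It treats odd and even $r$ alike, and the only results it quotes
are Ramsey's theorem and Janson's inequality. The main ingredients are a
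sample of logarithmically many neighbourhoods and a direct construction of
containers for clique-free graphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Randomly perturbed dense graphs}
Let $G(n,p)$ be the random graph on $[n]=\{1,\dots,n\}$ whose edges appear
independently with probability $p$. An event holds \emph{asymptotically almost
surely (a.a.s.)} if its probability is $1-o(1)$ as $n\to\infty$. A graph on
$[n]$ is \emph{$\gamma$-dense} if it has at least $\gamma n^2$ edges. In the
model of Bohman, Frieze and Martin~\cite{BFM}, one fixes $\gamma>0$ and asks
for which $p$ the union $G_n\cup G(n,p)$ a.a.s.\ has a given property, whatever
the $\gamma$-dense graph $G_n$ is.

\subsection{Ramsey properties of random graphs}
We write $G\rightarrow(K_s,K_r)$ if every red-blue-colouring of the edges of
$G$ contains a red $K_s$ or a blue $K_r$, and we shorten
$G\rightarrow(K_r,K_r)$ to $G\rightarrow(K_r)$. For $3\leq s\leq r$ the
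\emph{asymmetric 2-density} of these cliques is
\begin{equation}\label{m2}
m_2(K_s,K_r)=\frac{\binom r2}{r-2+2/(s+1)}.
\end{equation}
It is strictly increasing in $s$ and equals $(r+1)/2$ for $s=r$.

The threshold for $G(n,p)\rightarrow(K_s,K_r)$ is $n^{-1/m_2(K_s,K_r)}$. For
$s=r$ this is due to R\"odl and Ruci\'nski~\cite{RR}. For $s<r$ the lower
bound is due to Marciniszyn, Skokan, Sp\"ohel and Steger~\cite{MSSS} and the
upper bound to Kohayakawa, Schacht and Sp\"ohel~\cite{KSS}. Later proofs of the
upper bounds~\cite{NS,GNPSST} rely on the hypergraph container theorem of
Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}.

\subsection{Ramsey properties of randomly perturbed dense graphs}
Krivelevich, Sudakov and Tetali~\cite{KST} found the threshold for
$G_n\cup G(n,p)\rightarrow(K_3,K_t)$. The main result of Powierski~\cite{P}
concerns larger cliques.

\begin{theorem}[{Powierski \cite[Theorem 3]{P}}]\label{old}
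Fix $\gamma>0$ and $r\geq5$, put $s=\lceil r/2\rceil$, and let $G_n$ be
$\gamma$-dense. Then a.a.s.\ $G_n\cup G(n,p)\rightarrow(K_r)$ in each of the
following cases:
\begin{enumerate}[label=(\roman*)]
\item $p=\omega\big(n^{-(1-\varepsilon)/m_2(K_s,K_r)}\big)$ for a constant
$\varepsilon>0$;
\item $r$ is odd and $p\geq Cn^{-1/m_2(K_s,K_r)}$, where $C=C(\gamma,r)$ is a
suitable constant.
\end{enumerate}
\end{theorem}

Das and Treglown~\cite{DT} independently showed, as part of a more general
result, that (ii) holds for even $r$ too. For $\gamma<1/4$ this is optimal up
to the value of $C$, as both papers observe. Indeed, for
$p\leq cn^{-1/m_2(K_s,K_r)}$ with small $c>0$ one can a.a.s.\ colour $G(n,p)$
with no red $K_s$ and no blue $K_r$ by~\cite{MSSS}. Adding the missing edges of
a balanced complete bipartite graph in red creates no monochromatic $K_r$.

Both known proofs of the upper bound rest on strengthened forms of the
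asymmetric random Ramsey theorem. Powierski combines an exponential probability
bound from~\cite{KSS} with dependent random choice~\cite{FS}. The latter
provides common neighbourhoods of size $n^{1-\varepsilon}$ only, which is why
the two parities are handled separately. Das and Treglown combine the
regularity lemma with robust and global random Ramsey theorems, which they
obtain from the container method.

\subsection{Our result}
We give a new proof of the optimal bound, in the following form. It contains
both parts of Theorem~\ref{old}.

\begin{theorem}\label{main}
For all $\gamma>0$ and $r\geq5$ there is a constant $C>0$ such that the
following holds for $p\geq Cn^{-1/m_2(K_{\lceil r/2\rceil},K_r)}$. A.a.s.,
every $\gamma$-dense graph $G_n$ on $[n]$ satisfies
$G_n\cup G(n,p)\rightarrow(K_r)$.
\end{theorem}

The proof uses no random Ramsey theorem, no regularity lemma and no outside
container theorem. Two ideas make this possible.

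The first is to test common neighbourhoods on $O(\log n)$ sampled vertices. As
in dependent random choice, we look at the neighbourhoods of random vertices,
but we ask a clique to lie in a fixed \emph{proportion} of them instead of all
of them. This yields a common neighbourhood of linear size, so parity plays no
role. Moreover, there are so few lists of $O(\log n)$ sets that a union bound
covers them all.

The second is a half-page proof of the container statement that we need
(Lemma~\ref{container}). The statement itself follows from~\cite{BMS,ST}, and
short proofs of general container lemmas were given by Nenadov and
Pham~\cite{NP} and by Campos and Samotij~\cite{CS}. Our argument was suggested
by the proof of \cite[Theorem~B]{CS}, which tracks the probability that a
random set is independent. We track the expected size of its largest
independent subset instead, and then a first-moment count shows that the
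containers span few cliques. We have not seen this variant elsewhere.

The remaining steps are known. Completing a red clique inside the common
neighbourhood of another is the plan of~\cite{P} and~\cite{DT}. The union bound
over isolated copies of $K_r$ in Section~\ref{seckey} follows Gugelmann,
Nenadov, Person, \v{S}kori\'c, Steger and Thomas~\cite{GNPSST}, who built on
Nenadov and Steger~\cite{NS}.

\section{Preliminaries \& Notation}

All graphs have vertex set $[n]$ and are identified with their edge sets. We
write $T+e$ and $T-e$ for $T\cup\{e\}$ and $T\setminus\{e\}$, and
$\overline{D}$ for the complement of $D$. A copy of $K_k$ in a graph is
\emph{isolated} if it shares no edge with any other copy of $K_k$ in that
graph. Given a family $\cS$ of cliques, a graph is \emph{$\cS$-free} if it
contains no member of $\cS$.

One calculation will control all overlaps between cliques.

\begin{lemma}\label{overlap}
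Let $k\geq3$ and $0<x<1$, and suppose that $y=nx^{(k+1)/2}\leq1$. Condition on
$G(n,x)$ containing a fixed copy $K$ of $K_k$. Then the expected number of
other copies of $K_k$ in $G(n,x)$ that share an edge with $K$ is at most
$2^ky$.
\end{lemma}

\begin{proof}
Sorting the copies by the number $j$ of vertices shared with $K$, we get the
bound
\[
\sum_{j=2}^{k-1}\binom kj n^{k-j}x^{\binom k2-\binom j2}
=\sum_{j=2}^{k-1}\binom kj\big(nx^{(k+j-1)/2}\big)^{k-j}\leq2^ky.\qedhere
\]
\end{proof}

We use the following case of Janson's inequality.

\begin{theorem}[{\cite{J}, see \cite[Theorem 2.14]{JLR}}]\label{janson}
Let $\cK$ be a nonempty family of copies of $K_r$ in $K_n$, let $Z$ count its
members in $G(n,p)$, and put $\lambda=\E Z$. Let $\Delta=\sum p^{|K\cup K'|}$,
summed over the ordered pairs of members of $\cK$ that share an edge, including
those with $K=K'$. Then
$\Pr(Z\leq\lambda/2)\leq\exp\big(-\lambda^2/(8\Delta)\big)$.
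\end{theorem}

We also need the usual counting form of Ramsey's theorem.

\begin{lemma}\label{ramsey}
For $r,s\geq2$ and $\alpha>0$ there is $\beta\in(0,1)$ such that the following
holds for large $n$. If $D$ is a graph and $|U|\geq\alpha n$, then $D[U]$
contains at least $2\beta n^s$ copies of $K_s$ or $\overline{D}[U]$ contains
at least $2\beta n^r$ copies of $K_r$.
\end{lemma}

\begin{proof}
Choose $N$ with $K_N\rightarrow(K_s,K_r)$, and $\beta\in(0,1)$ with
$4\beta<\alpha^N/N!$. For large $n$ the set $U$ has at least $4\beta n^N$
subsets of size $N$. Each of them contains a $K_s$ of $D$ or a $K_r$ of
$\overline{D}$, and a copy of $K_k$ lies in at most $n^{N-k}$ of them.
\end{proof}

\section{Proofs}

Throughout this section we let
\[
s=\lceil r/2\rceil,\qquad \ell=\lceil s\log_2n\rceil,\qquad m=n^{2-2/(s+1)}.
\]
For $r\geq5$ we have $3\leq s<r$, and in particular $m\geq n^{3/2}$.

\subsection{Proof of Theorem \ref{main}}\label{secmain}
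We shall find a red $K_s$ with linearly many common red neighbours, and then a
second red $K_s$ among those neighbours. Both cliques come from the following
key lemma, which is proved in Section~\ref{seckey}.

\begin{lemma}\label{key}
For $r\geq5$ and $\alpha>0$ there are $\beta,C>0$ such that for
$p\geq Cn^{-1/m_2(K_s,K_r)}$ the graph $G(n,p)$ a.a.s.\ has the following
property. For every red-blue-colouring with no blue $K_r$ and all sets
$U_1,\dots,U_\ell\subseteq[n]$ of size at least $\alpha n$, not necessarily
distinct, some red $K_s$ lies in $U_i$ for at least $\beta\ell$ indices~$i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta$ be given by Lemma~\ref{key} for $\alpha=\gamma/2$, and put
$\alpha'=4^{-1/\beta}\alpha$. Take $C$ so large that $G(n,p)$ a.a.s.\ has the
property of Lemma~\ref{key} for both $\alpha$ and $\alpha'$, and fix such an
outcome. Suppose that $G_n$ is $\gamma$-dense and that $G_n\cup G(n,p)$ is
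coloured with no monochromatic $K_r$.

By symmetry we may assume that at least $\alpha n^2$ edges are red. Let $W$ be
the set of vertices of red degree at least $\alpha n$. Summing red degrees
gives $2\alpha n^2\leq|W|n+\alpha n^2$, so $|W|\geq\alpha n$. Pick
$w_1,\dots,w_\ell\in W$ uniformly and independently, and let $U_i$ be the red
neighbourhood of $w_i$.

Call a set of $s$ vertices \emph{poor} if it has fewer than $\alpha'n$ common
red neighbours. A poor set lies in $U_i$ with probability at most
$\alpha'n/|W|\leq4^{-1/\beta}$, independently for each $i$. Hence it lies in
$U_i$ for at least $\beta\ell$ indices with probability at most
\[
2^\ell\big(4^{-1/\beta}\big)^{\beta\ell}=2^{-\ell}\leq n^{-s}.
\]
There are fewer than $n^s$ poor sets, so we can fix $w_1,\dots,w_\ell$ such
that this happens for none of them.

The property for $\alpha$ now yields a red $K_s$ that is not poor. Its common
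red neighbourhood $U$ has size at least $\alpha'n$. The property for $\alpha'$,
applied to the list $U,\dots,U$, yields a red $K_s$ inside $U$. The two cliques
together span a red $K_{2s}$, a contradiction since $2s\geq r$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{seckey}
We first construct the containers. The graph $T$ below is a small part of $R$
that is chosen to obstruct a sparse random graph $Y$ as much as possible. Every
further edge of $R$ then adds little obstruction, and edges with this property
can form only few forbidden cliques.

\begin{lemma}\label{container}
Let $s\geq3$ and $\beta>0$, put $\delta=4^{-\binom s2}\beta$, and let $\cS$ be
any family of copies of $K_s$ in $K_n$. One can assign a graph $D(T)$ to each
$\cS$-free graph $T$ so that
\begin{enumerate}[label=(\roman*)]
\item\label{cover} for every $\cS$-free graph $R$ there is $T$ with
$|T|\leq m/\delta$ and $T\subseteq R\subseteq D(T)$;
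\item\label{few} each $D(T)$ contains fewer than $\beta n^s$ members of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\frac14n^{-2/(s+1)}$ and $Y=G(n,q)$. For an $\cS$-free graph $T$ and any
graph $H$ put
\[
g_T(H)=\max\{|X|\colon X\subseteq H\text{ and }T\cup X\text{ is $\cS$-free}\},
\qquad f(T)=\E\,g_T(Y).
\]
Note that $0\leq f(T)\leq qn^2\leq m$. Define
\[
D(T)=\{e\in K_n\colon T+e\text{ is $\cS$-free and }f(T)-f(T+e)\leq\delta\}.
\]

For \ref{cover}, choose $T\subseteq R$ minimising $f(T)+\delta|T|$. Comparison
with the empty graph gives $\delta|T|\leq m$. Comparison with $T+e$ gives
$e\in D(T)$ for every $e\in R$.

For \ref{few}, fix $T$ and let $X=X(Y)$ attain the maximum in $g_T(Y)$. We
claim that
\begin{equation}\label{rare}
\Pr(e\in Y\setminus X)\leq2q\delta\qquad\text{for every }e\in D(T).
\end{equation}
The function $h=g_T-g_{T+e}$ is nonnegative, and $\E\,h(Y)\leq\delta$. If
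$e\in Y\setminus X$, then
\[
g_T(Y-e)=g_T(Y)\geq g_{T+e}(Y-e)+1.
\]
The equality holds because $X\subseteq Y-e$. The inequality holds because
adding $e$ to a graph that attains $g_{T+e}(Y-e)$ gives a candidate for
$g_T(Y)$. Thus $e\in Y\setminus X$ implies the event $A=\{h(Y-e)\geq1\}$. As
$A$ is independent of whether $e\in Y$, we obtain
\[
\Pr(e\in Y\setminus X)\leq q\Pr(A)
\qquad\text{and}\qquad
(1-q)\Pr(A)\leq\E\,h(Y)\leq\delta,
\]
which proves \eqref{rare}.

Let $M$ be the number of members of $\cS$ in $D(T)$. Since
$nq^{(s+1)/2}=2^{-s-1}$, Lemma~\ref{overlap} and Markov's inequality show that
each of them is an isolated copy of $K_s$ in $Y$ with probability at least
$\frac12q^{\binom s2}$. Those that are isolated copies are pairwise
edge-disjoint, and each has an edge outside the $\cS$-free graph $X$. Therefore
\eqref{rare} gives
\[
\tfrac12Mq^{\binom s2}\leq\E\,|D(T)\cap(Y\setminus X)|
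\leq\tbinom n2\cdot2q\delta\leq\tfrac14\delta m.
\]
Since $q^{\binom s2}=4^{-\binom s2}m/n^s$, this means $M\leq\frac12\beta n^s$.
\end{proof}

It remains to apply this to a graph formed by one red edge from each isolated
$K_r$ of $G(n,p)$.

\begin{proof}[Proof of Lemma \ref{key}]
Take $\beta$ from Lemma~\ref{ramsey} and $\delta$ from Lemma~\ref{container}.
Put $\theta=\beta/16$ and choose $C$ with
\begin{equation}\label{C}
\theta\,C^{\binom r2}\geq1+\delta^{-1}\ln(1/\theta).
\end{equation}
The property in question is preserved by adding edges, so we may assume that
$p=Cn^{-1/m_2(K_s,K_r)}$. Write $G=G(n,p)$ and let $n$ be large. By \eqref{m2}
and $s<r$ we have
\begin{equation}\label{par}
\mu:=n^rp^{\binom r2}=C^{\binom r2}m\qquad\text{and}\qquad np^{(r+1)/2}=o(1).
\end{equation}
By Lemma~\ref{overlap}, the expected number of non-isolated copies of $K_r$ in
$G$ is $o(\mu)$. So a.a.s.\ there are at most $\beta\mu$ of them.

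\smallskip
\emph{Step 1: a single container.}
Fix a list $\bU=(U_1,\dots,U_\ell)$ of sets of size at least $\alpha n$. Let
$\cS_\bU$ consist of the copies of $K_s$ in $K_n$ that lie in $U_i$ for at
least $\beta\ell$ indices $i$. For an $\cS_\bU$-free graph $T$, let $D=D_\bU(T)$
be the graph given by Lemma~\ref{container} for this family.

Count the pairs $(i,K)$ in which $K$ is a copy of $K_s$ in $D[U_i]$. The
members of $\cS_\bU$ contribute fewer than $\beta n^s\cdot\ell$ pairs, and the
other copies at most $n^s\cdot\beta\ell$. Hence some $D[U_i]$ contains fewer
than $2\beta n^s$ copies of $K_s$. By Lemma~\ref{ramsey}, $\overline{D}$
contains at least $2\beta n^r$ copies of $K_r$.

Let $B(\bU,T)$ be the event that at most $\beta\mu$ of the copies of $K_r$ in
$\overline{D}$ appear in $G$. In Theorem~\ref{janson} we have
$\lambda\geq2\beta\mu$, and $\Delta\leq2\lambda$ by Lemma~\ref{overlap} and
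\eqref{par}. Consequently
\begin{equation}\label{B}
\Pr\big(B(\bU,T)\big)\leq e^{-\lambda/16}\leq e^{-2\theta\mu}.
\end{equation}

\emph{Step 2: certificates for failure.}
A \emph{marked copy} is a copy of $K_r$ in $K_n$ with one distinguished edge.
There are at most $n^r$ marked copies. A \emph{certificate} consists of a list
$\bU$ as in Step~1 and a set of $t\leq m/\delta$ pairwise edge-disjoint marked
copies whose distinguished edges form an $\cS_\bU$-free graph $T$. The
certificate \emph{occurs} if its $t$ copies lie in $G$ and $B(\bU,T)$ holds.

Suppose that $G$ has at most $\beta\mu$ non-isolated copies of $K_r$ and that
the property fails for some colouring and some list $\bU$. We claim that a
certificate occurs. As there is no blue $K_r$, we can mark one red edge in each
isolated $K_r$ of $G$. The marked edges form a red, and hence $\cS_\bU$-free,
graph $R$. Lemma~\ref{container} gives $T\subseteq R\subseteq D_\bU(T)$ with
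$|T|\leq m/\delta$. A copy of $K_r$ in $G$ with no edge in $D_\bU(T)$ has no
marked edge, so it is not isolated. Thus $B(\bU,T)$ holds, and $\bU$ together
with the isolated copies through the edges of $T$ is a certificate that occurs.

\smallskip
\emph{Step 3: the union bound.}
The $t$ copies of a given certificate lie in $G$ with probability
$p^{t\binom r2}$. Conditioning on this merely adds their edges to $G$, which
cannot make $B(\bU,T)$ more likely. There are at most $2^{\ell n}$ lists and at
most $n^{rt}/t!$ sets of $t$ marked copies. By \eqref{B}, some certificate
occurs with probability at most
\begin{equation}\label{union}
2^{\ell n}e^{-2\theta\mu}\sum_{0\leq t\leq m/\delta}\frac{\mu^t}{t!}
\leq2^{\ell n}e^{-2\theta\mu}\,\theta^{-m/\delta}
\sum_{t\geq0}\frac{(\theta\mu)^t}{t!}
=2^{\ell n}\theta^{-m/\delta}e^{-\theta\mu}.
\end{equation}
By \eqref{C} and \eqref{par} this is at most $2^{\ell n}e^{-m}$, which tends to
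$0$ because $\ell n=O(n\log n)$ and $m\geq n^{3/2}$.
\end{proof}

\subsection{A remark on $\boldsymbol{r=4}$}
Powierski \cite[Theorem 5(i)]{P} also showed that a.a.s.\
$G_n\cup G(n,p)\rightarrow(K_4)$ for $p\geq n^{-1/2+\varepsilon}$. Our argument
covers this as well. By monotonicity let $p=n^{-1/2+\varepsilon}$ with
$0<\varepsilon<1/10$, so that $np^{5/2}=o(1)$ and
$\mu=n^4p^6=n^{1+6\varepsilon}$. Now $s=2$, so $\cS$ is a set of edges, and in
place of Lemma~\ref{container} we take $T=\varnothing$ and
$D(\varnothing)=K_n\setminus\cS$. Only certificates with $t=0$ are needed, and
\eqref{union} becomes $2^{\ell n}e^{-2\theta\mu}=o(1)$. Hence the conclusion of
Lemma~\ref{key} holds, and the deduction in Section~\ref{secmain} is unchanged.
The threshold in this case is $n^{-1/2}$ for $\gamma<1/4$, by~\cite{P}
and~\cite{DT} together.

\end{document}
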